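\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\rest}{{\restriction}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Every meager subgroup may lie in an $F_\sigma$ null set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros{\l}anowski and Shelah showed that, consistently, every meager subgroup of $\R$ or $2^\omega$ is null. Po\'or extended this to all locally compact groups. We prove that in the Hechler model every meager subgroup of every locally compact group is covered by countably many \emph{closed} null sets. This conclusion fails in the models used before, and it answers a question of Banakh. It follows from a strengthening of the Friedman--Shelah theorem on rectangles in $F_\sigma$ sets. We also prove in ZFC that the meager ideal has no translation invariant Borel hull, which answers a question of Ros{\l}anowski and Shelah.
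\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact Hausdorff group. We write $\M$ and $\N$ for the ideals of meager and of Haar null sets. We write $\E=\E(G)$ for the ideal of sets covered by countably many closed null sets. Then $\E\subseteq\M\cap\N$, and in $\R$ and $2^\omega$ the inclusion is proper. As in \cite{Poor}, Haar measure is taken to be inner regular, so a closed set is null if and only if all its compact subsets are null. This convention matters only when $G$ is not $\sigma$-compact. For a finite Borel measure $\mu$ on a compact metrizable space, $\E_\mu$ is the $\sigma$-ideal generated by the closed $\mu$-null sets.

\subsection*{Previous results}
Ros{\l}anowski and Shelah \cite{RS} constructed null non-meager subgroups of $\R$ and $2^\omega$ in ZFC. For $2^\omega$ this goes back to Talagrand \cite{Tal}. Their main theorem \cite[Theorem 4.1]{RS} says that, consistently, every meager subgroup of these two groups is null.

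The same conclusion holds in the Cohen model. There, by a theorem of H.~Friedman and Shelah, an $F_\sigma$ set containing a product of two non-null sets contains a product of two closed sets of positive measure (see \cite{Burke} and the historical note in \cite{Kos}). Bartoszy\'nski, Goldstern, Judah and Shelah \cite{BGJS} proved that in this model the sum of two non-null sets is non-meager. The strongest previous result on arbitrary subgroups that we know of is due to Po\'or \cite{Poor}: in the Cohen model, every meager subgroup of every locally compact group is null. He also showed that every non-discrete locally compact group has a null non-meager subgroup.

More is known for definable subgroups. Laczkovich \cite{Lac} proved that every proper analytic subgroup of $\R$ belongs to $\E$. The same holds for non-open analytic subgroups of locally compact groups \cite{BBJ}.

Two questions remained, both for $G=\R$ and $G=2^\omega$.
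\begin{enumerate}
\item[(Q1)] (Banakh; see \cite[Problem 3]{Kos}.) Is there, in ZFC, a subgroup which is meager and null but not in $\E$?
\item[(Q2)] (\cite[Problem 5.2]{RS}; see also \cite{FRS}.) Is it consistent that $\M$ has a translation invariant Borel hull?
\end{enumerate}
A \emph{translation invariant Borel hull} for an invariant ideal $\mathcal I$ assigns to each $A\in\mathcal I$ a Borel set $\psi(A)\in\mathcal I$ containing $A$, so that $\psi(gA)=g\psi(A)$ for all $g\in G$.

\subsection*{New results}
Our main theorem replaces $\N$ by the smaller ideal $\E$ in each of the consistency results above.

\begin{main}\label{A}
Let $\kappa$ be an ordinal with $\cf(\kappa)\ge\omega_2$. Over any model of ZFC, the finite support iteration of Hechler forcing of length $\kappa$ forces the following.
\begin{enumerate}
\item Let $\mu,\nu$ be finite Borel measures on compact metrizable spaces $X,Y$. Let $A\subseteq X$ and $B\subseteq Y$ satisfy $A\notin\E_\mu$ and $B\notin\E_\nu$. If $A\times B\subseteq\bigcup_{m<\omega}F_m$ with each $F_m$ closed, then some $F_m$ contains a product $K\times L$ of compact sets with $\mu(K)>0$ and $\nu(L)>0$.
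\item If $G$ is a locally compact group, $A,B\subseteq G$, and $AB$ is meager, then $A\in\E(G)$ or $B\in\E(G)$.
\item A subgroup of a locally compact group is meager if and only if it is contained in an $F_\sigma$ null set.
\end{enumerate}
\end{main}

So Laczkovich's conclusion can hold for all meager subgroups, with no definability assumption, and the answer to (Q1) is negative. The next proposition shows that the improvement is strict.

\begin{mainprop}\label{B}
Suppose $\cov(\N)=\non(\M)$, as is the case when $\non(\M)=\omega_1$. Then each of $\R$ and $2^\omega$ has a meager subgroup of size at most $\non(\M)$ which is not in $\E$.
\end{mainprop}

Both the Cohen model and the model of \cite{RS} satisfy $\non(\M)=\omega_1$, so Theorem~\ref{A}(3) fails in both. In the Cohen model $\non(\N)>\omega_1$, so the subgroup given by Proposition~\ref{B} is also null. Hence the existence of a subgroup as in (Q1) is independent of ZFC. A Hechler iteration whose length has cofinality $\omega_1$ also forces $\non(\M)=\omega_1$, so $\omega_2$ cannot be replaced by $\omega_1$ in Theorem~\ref{A}.

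Our last theorem shows that the $F_\sigma$ set in Theorem~\ref{A}(3) cannot be required to be a subgroup, or even to be invariant under the given subgroup. It answers (Q2) negatively.

\begin{main}[ZFC]\label{C}
Every non-discrete locally compact Polish group $G$ has a subgroup $H\in\E(G)$ such that the only Borel sets invariant under left translation by $H$ are $\emptyset$ and $G$. Consequently none of the ideals $\M$, $\N$, $\M\cap\N$, $\E$ on $G$ has a translation invariant Borel hull.
\end{main}

The statement about hulls for $\N$ on $\R$ and $2^\omega$ was proved in \cite{RS}.

\subsection*{Method}
From the Cohen model argument in \cite{BGJS} we take the idea of choosing points outside all closed null sets of an intermediate model, and of studying the closure of the set of possible values of a name. To find such points in a set that is only known not to be in $\E$, we add dominating reals as well as Cohen reals. The Cohen model argument then no longer applies. The new ingredient that replaces it is Theorem~\ref{pres}.

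\section{A preservation theorem for Hechler iterations}

A closed subset of $2^\omega$ is coded by the tree of initial segments of its elements, and similarly for $2^\omega\times2^\omega$. A finite Borel measure on $2^\omega$ is coded by its values on clopen sets. We use the same symbol for a coded object in different models. Inclusions between coded closed sets, and their measures, are absolute. For $t\in2^{<\omega}$, $[t]$ is the basic clopen set determined by $t$.

Hechler forcing $\D$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. The condition $(t,g)$ is stronger than $(s,f)$ if $t\supseteq s$, $g\ge f$ pointwise, and $t(i)\ge f(i)$ for $|s|\le i<|t|$.

Let $W$ be a ground model and $(\mathbb P_\gamma)$ the finite support iteration of $\D$ over $W$. Let $W_\gamma=W[\mathbf G_\gamma]$ be the successive extensions. We use the following standard facts (see \cite{BJ}).
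\begin{enumerate}
\item[(F1)] $\mathbb P_\gamma$ is ccc, so it preserves cofinalities. Moreover, if $S\in W$, then every countable subset of $S$ in $W_\gamma$ is contained in a subset of $S$ that belongs to $W$ and is countable there.
\item[(F2)] If $\cf(\gamma)>\omega$, every real of $W_\gamma$ lies in some $W_\beta$ with $\beta<\gamma$.
\item[(F3)] For $\beta<\gamma$, $W_\gamma$ is an extension of $W_\beta$ by a finite support iteration of Hechler forcing.
\item[(F4)] $W_{\beta+1}$ contains a dominating real over $W_\beta$, and $W_{\beta+\omega}$ contains a Cohen real over $W_\beta$.
\end{enumerate}

Fix a finite Borel measure $\mu$ on $2^\omega$ coded in $W$. Let $K\subseteq 2^\omega$ be a closed set coded in some $W_\gamma$. Call $K$ \emph{small} if it is contained in a closed $\mu$-null set coded in $W$. A \emph{witness} for $K$ is a family $\mathcal L\in W$, countable in $W$, of closed sets of positive $\mu$-measure, such that
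\[
\text{every closed $C\supseteq K$ coded in $W$ contains a member of $\mathcal L$.}
\]
The members of $\mathcal L$ need not be subsets of $K$. In our application $K$ is a singleton, but the induction requires arbitrary closed sets.

\begin{theorem}\label{pres}
Every closed set $K\subseteq2^\omega$ which is coded in some $W_\gamma$ and is not small has a witness.
\end{theorem}

\begin{proof}
We use induction on $\gamma$. Throughout, ``small'' and ``witness'' refer to the fixed model $W$. If $\gamma=0$, then $\{K\}$ is a witness. If $\cf(\gamma)>\omega$, apply (F2) and the induction hypothesis.

In the remaining cases we find a countable family $\mathcal K\in W_\gamma$ of closed sets such that:
\begin{enumerate}
\item[(a)] each member of $\mathcal K$ is coded in some $W_\beta$ with $\beta<\gamma$, and is not small;
\item[(b)] every closed $C\supseteq K$ coded in $W$ contains a member of $\mathcal K$.
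\end{enumerate}
This suffices. Indeed, by (a) and the induction hypothesis we can choose in $W_\gamma$ a witness for each member of $\mathcal K$. By (F1), the union of these witnesses is contained in a family $\mathcal L\in W$, countable in $W$, of closed sets of positive measure. By (b), $\mathcal L$ is a witness for $K$.

\smallskip
\emph{Case 1: $\gamma$ is a limit ordinal of countable cofinality.}
In $W$, fix an increasing sequence $(\beta_j)_{j<\omega}$ cofinal in $\gamma$ and a $\mathbb P_\gamma$-name $\dot K$ for $K$. Put
\[
K_j=2^\omega\setminus\bigcup\bigl\{[t]:\ \exists p\in\mathbf G_{\beta_j}\ \ p\Vdash_{\mathbb P_\gamma}[t]\cap\dot K=\emptyset\bigr\}.
\]
This set is coded in $W_{\beta_j}$. It contains $K$, so it is not small.

Suppose $C\supseteq K$ is closed and coded in $W$. Some $p\in\mathbf G_\gamma$ forces $\dot K\subseteq C$. Since supports are finite, $p\in\mathbf G_{\beta_j}$ for some $j$. Whenever $[t]\cap C=\emptyset$, the condition $p$ forces $[t]\cap\dot K=\emptyset$. Hence $K_j\subseteq C$. So $\mathcal K=\{K_j:j<\omega\}$ satisfies (a) and (b).

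\smallskip
\emph{Case 2: $\gamma=\beta+1$.}
Work in $W_\beta$, and let $\dot K$ be a $\D$-name for $K$. For $p\in\D$ put
\[
C_p=2^\omega\setminus\bigcup\bigl\{[t]:\ p\Vdash[t]\cap\dot K=\emptyset\bigr\}.
\]
This is the least closed set of $W_\beta$ which $p$ forces to contain $\dot K$. It shrinks when $p$ is strengthened. For $s,u\in\omega^{<\omega}$ define, still in $W_\beta$,
\[
K_{s,u}=\bigcap\bigl\{C_{(s,g)}:\ g\in\omega^\omega,\ u\subseteq g\bigr\}.
\]
The family being intersected is downward directed, because the pointwise maximum of two extensions of $u$ extends $u$. By compactness,
\begin{equation}\label{compact}
\text{every open set containing $K_{s,u}$ contains $C_{(s,g)}$ for some $g\supseteq u$.}
\end{equation}

\begin{claim}
Let $(s,f)\in\D$. If $K_{s,f\rest n}$ is small for every $n$, then $C_{(s,g)}$ is small for some $g\ge f$.
\end{claim}

To prove the claim, use (F1) to find a sequence $(N_j)_{j<\omega}\in W$ of closed null sets such that each $K_{s,f\rest n}$ is contained in one of them. Taking finite unions, we may assume that the sequence is increasing. In $W$, choose a sequence of clopen sets $U_j\supseteq N_j$ with $\mu(U_j)\le2^{-j}$.

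In $W_\beta$, choose $j_0<j_1<\cdots$ with $K_{s,f\rest n}\subseteq N_{j_n}$. Then $K_{s,f\rest n}\subseteq U_j$ for all $j\ge j_n$. By \eqref{compact} there is $g_n\supseteq f\rest n$ with
\[
C_{(s,g_n)}\subseteq\bigcap_{j_n\le j<j_{n+1}}U_j .
\]
Put $g(i)=\max\{f(i),g_0(i),\dots,g_i(i)\}$. Since $g_n(i)=f(i)$ for $n>i$, we have $g\ge g_n$ pointwise for every $n$. Therefore
\[
C_{(s,g)}\subseteq\bigcap_{j\ge j_0}U_j .
\]
The right side is closed and null. It is coded in $W$, since it depends only on the sequence $(U_j)$ and the integer $j_0$. This proves the claim.

Let $\mathcal K$ consist of those sets $K_{s,u}$ that are not small. It is countable and satisfies (a). For (b), let $C\supseteq K$ be closed and coded in $W$. Some condition $(s,f)$ in the $\D$-generic filter forces that $\dot K\subseteq C$ and that $\dot K$ is not small. For $g\ge f$, the stronger condition $(s,g)$ forces $\dot K\subseteq C_{(s,g)}$, so $C_{(s,g)}$ is not small. By the claim, $K_{s,f\rest n}\in\mathcal K$ for some $n$. Finally, $K_{s,f\rest n}\subseteq C_{(s,f)}\subseteq C$.
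\end{proof}

\section{Rectangles: proof of Theorem \ref{A}(1)}

Let $\cf(\kappa)\ge\omega_2$, and let $(V_\alpha)_{\alpha\le\kappa}$ be the models of the Hechler iteration over $V$. We work in $V_\kappa$. The first lemma is a forcing form of the inequality $\operatorname{add}(\M)\le\operatorname{add}(\E)$ of Bartoszy\'nski and Shelah \cite{BS}.

\begin{lemma}\label{cover}
Let $\alpha<\kappa$, and let $\mu$ be a finite Borel measure on $2^\omega$ coded in $V_\alpha$. Then the union of all closed $\mu$-null sets coded in $V_\alpha$ belongs to $\E_\mu$.
\end{lemma}

\begin{proof}
In $V_\alpha$, for each $n$ list the clopen sets of measure at most $2^{-n}$ as $(U_{n,i})_{i<\omega}$, allowing repetitions. By (F4), take $c\in\omega^\omega\cap V_{\alpha+\omega}$ Cohen over $V_\alpha$, and take $d\in\omega^\omega$ dominating over $V_{\alpha+\omega}$. Put
\[
E=\bigcup_{l<\omega}\ \bigcap_{k\ge l}\ \bigcup_{k\le n\le d(k)}U_{n,c(n)} .
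\]
The innermost union is clopen and has measure at most $2^{1-k}$. So $E\in\E_\mu$.

Let $N$ be a closed null set coded in $V_\alpha$. For each $n$ there is $i$ with $N\subseteq U_{n,i}$. By genericity, $N\subseteq U_{n,c(n)}$ for infinitely many $n$. Let $h(k)$ be the least such $n\ge k$. Then $h\in V_{\alpha+\omega}$, so $h(k)\le d(k)$ for all large $k$. Hence $N\subseteq E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) for $X=Y=2^\omega$]
By (F2), choose $\alpha_0<\kappa$ such that $\mu$, $\nu$ and $(F_m)_{m<\omega}$ are coded in $V_{\alpha_0}$. Since $B\notin\E_\nu$, Lemma~\ref{cover} and (F2) let us choose recursively increasing ordinals $\alpha_\xi<\kappa$ and points $b_\xi\in B$, for $\xi<\omega_1$, such that
\begin{equation}\label{bxi}
b_\xi\in V_{\alpha_{\xi+1}},\quad\text{and $b_\xi$ lies in no closed $\nu$-null set coded in $V_{\alpha_\xi}$.}
\end{equation}
Let $\delta=\sup_\xi\alpha_\xi$. Then $\cf(\delta)=\omega_1$, and $\delta<\kappa$ because $\cf(\kappa)\ge\omega_2$.

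Since $A\notin\E_\mu$, Lemma~\ref{cover} gives $a\in A$ lying in no closed $\mu$-null set coded in $V_\delta$. By (F3), Theorem~\ref{pres} applies with $W=V_\delta$ and $K=\{a\}$. It gives a sequence $(L_j)_{j<\omega}\in V_\delta$ of closed sets of positive $\mu$-measure such that every closed set coded in $V_\delta$ which contains $a$ contains some $L_j$. This sequence is coded by one real. By (F2), it belongs to $V_{\alpha_\xi}$ for some $\xi<\omega_1$. Fix this $\xi$.

Choose $m$ with $(a,b_\xi)\in F_m$. The section $\{x:(x,b_\xi)\in F_m\}$ is closed, is coded in $V_\delta$, and contains $a$. So it contains some $L_j$. In other words, $b_\xi$ belongs to
\[
D=\{y\in2^\omega:\ L_j\times\{y\}\subseteq F_m\}.
\]
A point $y$ is in $D$ exactly when $(t,y\rest|t|)$ is in the tree of $F_m$ for every $t$ in the tree of $L_j$. Thus $D$ is closed and coded in $V_{\alpha_\xi}$. By \eqref{bxi}, $\nu(D)>0$. So $L_j\times D\subseteq F_m$ is the required rectangle.
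\end{proof}

The general case follows by a routine ZFC transfer.

\begin{lemma}\label{transfer}
Let $\mu$ be a finite Borel measure on a compact metrizable space $X$. There are a closed set $Z\subseteq2^\omega$, a continuous surjection $\pi:Z\to X$, and a finite Borel measure $\tilde\mu$ on $2^\omega$ such that $\mu(\pi[C])=\tilde\mu(C)$ for every closed $C\subseteq Z$.
\end{lemma}

\begin{proof}
Only countably many spheres about a given point have positive measure. So $X$ has a base $(U_n)_{n<\omega}$ of open sets with null boundaries. Put $U_n^1=\overline{U_n}$ and $U_n^0=X\setminus U_n$. The set
\[
R=\{(z,x)\in2^\omega\times X:\ x\in U_n^{z(n)}\text{ for all }n\}
\]
is compact. If $x\ne x'$, there is $n$ with $x\in U_n$ and $x'\notin\overline{U_n}$. So each $z$ is $R$-related to at most one point. Hence $R$ is the graph of a continuous map $\pi$ on a compact set $Z$.

Define a Borel map $\sigma:X\to Z$ by $\sigma(x)(n)=1\iff x\in U_n$. Then $\pi(\sigma(x))=x$. If $x\notin\bigcup_n\partial U_n$, then $\sigma(x)$ is the only preimage of $x$. Thus, for closed $C\subseteq Z$, the sets $\pi[C]$ and $\sigma^{-1}[C]$ differ by a null set. Take $\tilde\mu=\sigma_*\mu$.
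\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1) in general]
Apply Lemma~\ref{transfer} to $(X,\mu)$ and $(Y,\nu)$, obtaining maps $\pi,\pi'$ and measures $\tilde\mu,\tilde\nu$. These maps are onto and send closed null sets to closed null sets. So $\pi^{-1}[A]\notin\E_{\tilde\mu}$ and $(\pi')^{-1}[B]\notin\E_{\tilde\nu}$. The product of these two sets is covered by the closed sets $(\pi\times\pi')^{-1}[F_m]$. One of them therefore contains a product $K\times L$ of compact sets of positive measure. Then $\pi[K]\times\pi'[L]\subseteq F_m$ is as required.
\end{proof}

\section{Locally compact groups: proof of Theorem \ref{A}(2) and (3)}

We deduce (2) from (1) in ZFC. As in \cite{Poor}, we reduce to second countable groups. We use two classical theorems.
\begin{itemize}
\item (Steinhaus--Weil; \cite[20.17]{HR}.) If $K,L$ are compact sets of positive Haar measure, then $KL$ has nonempty interior.
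\item (Kakutani--Kodaira; \cite[8.7]{HR}.) If $G$ is a compactly generated locally compact group and $(U_j)_{j<\omega}$ are neighborhoods of the identity, then there is a compact normal subgroup $N\subseteq\bigcap_jU_j$ with $G/N$ second countable.
\end{itemize}
Assume $AB\subseteq\bigcup_mM_m$, where each $M_m$ is closed and nowhere dense.

\smallskip
\emph{Step 1: $G$ is second countable.}
Suppose $A,B\notin\E(G)$. Since $G$ is $\sigma$-compact and metrizable, there is a compact metrizable $X\subseteq G$ such that neither $A\cap X$ nor $B\cap X$ is in $\E(G)$. Apply (1) to these sets, with Haar measure restricted to $X$ and with
\[
F_m=\{(x,y)\in X\times X:\ xy\in M_m\}.
\]
We get compact sets $K,L$ of positive measure with $KL\subseteq M_m$ for some $m$. This contradicts the Steinhaus--Weil theorem.

\smallskip
\emph{Step 2: $G$ is compactly generated.}
For each $m$, choose a maximal family $\Phi_m$ of nonzero functions in $C_c(G)$ such that the sets $\{\varphi\ne0\}$, for $\varphi\in\Phi_m$, are pairwise disjoint and disjoint from $M_m$. The union $O_m$ of these sets is open, and it is dense by maximality. Haar measure is $\sigma$-finite and positive on nonempty open sets, so $\Phi_m$ is countable.

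Functions in $C_c(G)$ are uniformly continuous. So there are countably many neighborhoods $U_j$ of the identity such that $\varphi(xu)=\varphi(x)$ for all $x\in G$, $u\in\bigcap_jU_j$ and $\varphi\in\bigcup_m\Phi_m$. Take $N$ from the Kakutani--Kodaira theorem, and let $q:G\to G/N$ be the quotient map.

Each $q[O_m]$ is dense and open, and $q^{-1}[q[O_m]]=O_m$. Hence $q[A]\,q[B]=q[AB]$ is disjoint from $\bigcap_mq[O_m]$, and so is meager. By Step 1, one of $q[A]$, $q[B]$ is in $\E(G/N)$. Since $N$ is compact, $q$ maps Haar measure to a Haar measure. Thus preimages of closed null sets are closed and null, and one of $A,B$ is in $\E(G)$.

\smallskip
\emph{Step 3: $G$ is arbitrary.}
Let $G_0$ be a compactly generated open subgroup. If we choose a closed null subset of each left coset of $G_0$, the union is closed. It is also null, since a compact set meets only finitely many cosets. It follows that a set belongs to $\E(G)$ whenever its intersection with every left coset does. The same holds for right cosets.

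Suppose $A,B\notin\E(G)$. Left and right translations preserve $\E(G)$, so there are $x,y\in G$ such that neither $A'=x^{-1}A\cap G_0$ nor $B'=By^{-1}\cap G_0$ is in $\E(G_0)$. But $A'B'\subseteq x^{-1}ABy^{-1}\cap G_0$ is meager in $G_0$. This contradicts Step 2, and proves (2).

\smallskip
For (3), if $H$ is a meager subgroup, then $HH=H$ is meager, so $H\in\E(G)$ by (2). The converse holds because $\E\subseteq\M$. This completes the proof of Theorem~\ref{A}. \qed

\section{Proof of Proposition \ref{B}}

Let $G$ be $\R$ or $2^\omega$, and let $X$ be $[0,1]$ or $2^\omega$, respectively. Fix a countable base of $G$. For each $n$, list as $(U_{n,i})_{i<\omega}$ those finite unions of basic open sets that have measure at most $2^{-n-2}$. For $z\in\omega^\omega$ put
\[
K_z=X\setminus\bigcup_nU_{n,z(n)} .
\]
This set has measure at least $1/2$.

If $N$ is closed and null, then the set of $z$ such that $N\cap X\subseteq U_{n,z(n)}$ for some $n$ is open and dense. So each $E\in\E$ is disjoint from $K_z$ for comeager many $z$. Let $\theta=\non(\M)=\cov(\N)$, and fix a non-meager set $\{z_\alpha:\alpha<\theta\}\subseteq\omega^\omega$. Then each $E\in\E$ is disjoint from some $K_{z_\alpha}$.

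We now use a standard recursion, as in \cite[Section 2]{FRS}. Fix a meager conull set $M\subseteq G$ with $0\in M$. For $\alpha<\theta$, let $H_\alpha$ be the subgroup generated by $\{x_\beta:\beta<\alpha\}$, and choose $x_\alpha\in K_{z_\alpha}$ such that
\[
kx_\alpha+h\in M\quad\text{for all $h\in H_\alpha$ and all integers $k\ne0$.}
\]
In $2^\omega$ we require this only for $k=1$. These requirements exclude fewer than $\cov(\N)$ null sets. So few null sets cannot cover a set of positive measure, and the choice is possible.

Let $H$ be generated by all the $x_\alpha$. Then $|H|\le\theta$. By induction $H\subseteq M$, so $H$ is meager. Since $H$ meets every $K_{z_\alpha}$, it is not in $\E$. \qed

\section{Proof of Theorem \ref{C}}

We attach a subgroup $G_a$ to each set $a\subseteq\mathbb N=\{1,2,\dots\}$, in such a way that $G_a$ and $G_{\mathbb N\setminus a}$ together generate $G$. These groups are metric analogues of the block groups used in \cite{RS}. An independent family then lets us choose one group from each of continuum many such pairs, while staying inside a fixed set in $\E$.

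Let $\lambda$ be a left Haar measure on $G$. Points are null because $G$ is not discrete. Fix a compatible left-invariant metric $\rho$, and write $D(y,r)=\{x:\rho(x,y)\le r\}$. Let $e$ be the identity, and choose $r_0>0$ such that $C=D(e,r_0)$ is compact. Choose compact sets $X_1\subseteq X_2\subseteq\cdots$ whose interiors cover $G$. For $Y\subseteq G$, write $Y^m$ for the set of products of $m$ elements of $Y$.

Recursively, for $n\ge1$, choose a finite set $S_n\ni e$ such that each point of $X_n$ is within distance $r_{n-1}/2$ of a point of $S_n$. Then choose $0<r_n\le r_{n-1}/2$ so that the compact sets
\[
Z_n=\bigcup_{s\in S_n}D(s,r_n),\qquad Y_n=Z_n\cup Z_n^{-1}
\]
satisfy
\begin{equation}\label{tiny}
\lambda(Y_n^{\,n})\le2^{-n}.
\end{equation}
This is possible because, as $r_n\downarrow0$, the compact sets $Y_n^{\,n}$ decrease to the finite set $(S_n\cup S_n^{-1})^n$. For $a\subseteq\mathbb N$ define
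\[
G_a=\{x\in G:\ \text{there is $m$ such that $x\in Y_n^{\,m}$ for all but finitely many $n\in a$}\}.
\]
Each $Y_n$ is symmetric and contains $e$, so $G_a$ is a subgroup. If $b\subseteq a$, then $G_a\subseteq G_b$.

\begin{lemma}\label{split}
$G=G_a\,G_{\mathbb N\setminus a}$ for every $a\subseteq\mathbb N$.
\end{lemma}

\begin{proof}
Fix $x\in G$. Put $g_n=x$ for $n\in a$, and $g_n=e$ for $n\notin a$. Choose $k$ with $C\cup xC\subseteq X_k$. We construct decreasing balls $D(y_n,r_n)\subseteq C$ for $n\ge k$, starting with $y_k=e$.

Let $n>k$. Since $y_{n-1}\in C$, we have $g_ny_{n-1}\in X_n$. Pick $s\in S_n$ with $\rho(s,g_ny_{n-1})\le r_{n-1}/2$, and put $y_n=g_n^{-1}s$. By left invariance,
\[
D(y_n,r_n)\subseteq D(y_{n-1},r_{n-1})\quad\text{and}\quad g_nD(y_n,r_n)=D(s,r_n)\subseteq Y_n .
\]
By compactness the balls have a common point $z$, and $g_nz\in Y_n$ for all $n>k$. Thus $xz\in G_a$ and $z\in G_{\mathbb N\setminus a}$. Finally, $x=(xz)z^{-1}$.
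\end{proof}

We use the classical independent family of Fichtenholz--Kantorovich and Hausdorff. Partition $\mathbb N$ into consecutive intervals $I_k$ ($k<\omega$) with $|I_k|=2^{2^k}$. Let $(\varphi_n)_{n\in I_k}$ list all functions $\{0,1\}^k\to\{0,1\}$. For $t\in2^\omega$ and $i\in\{0,1\}$ put
\[
a_t^i=\bigcup_k\{n\in I_k:\ \varphi_n(t\rest k)=i\}.
\]
The sets $a_t^0$ and $a_t^1$ are complementary. If $t_1,\dots,t_l$ are distinct, then so are their restrictions to $k$, for all large $k$. Hence, for any $i_1,\dots,i_l$,
\begin{equation}\label{indep}
a_{t_1}^{i_1}\cap\dots\cap a_{t_l}^{i_l}\ \text{ meets all but finitely many $I_k$.}
\end{equation}

Put
\[
E=\bigcup_{l<\omega}\ \bigcap_{k\ge l}\ \bigcup_{n\in I_k}Y_n^{\,n}.
\]
By \eqref{tiny}, $E$ is a countable union of compact null sets. If $x\in G_a$, then $x\in Y_n^{\,n}$ for all but finitely many $n\in a$. Therefore
\begin{equation}\label{inE}
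G_a\subseteq E\ \text{ whenever $a$ meets all but finitely many $I_k$.}
\end{equation}

List the Borel subsets of $G$ other than $\emptyset$ and $G$ as $(B_t)_{t\in2^\omega}$. Each stabilizer $\Gamma_t=\{g:gB_t=B_t\}$ is a proper subgroup of $G$. By Lemma~\ref{split}, we can choose $a_t\in\{a_t^0,a_t^1\}$ with $G_{a_t}\not\subseteq\Gamma_t$. Let $H$ be the subgroup generated by $\bigcup_tG_{a_t}$. Then no $B_t$ is $H$-invariant.

Each element of $H$ lies in the group generated by $G_{a_{t_1}},\dots,G_{a_{t_l}}$ for some distinct $t_1,\dots,t_l$. So it lies in $G_a$, where $a=a_{t_1}\cap\dots\cap a_{t_l}$. By \eqref{indep} and \eqref{inE}, $H\subseteq E$. Thus $H\in\E(G)$.

Finally, suppose $\psi$ is a translation invariant Borel hull for $\mathcal I$, where $\mathcal I$ is one of $\M$, $\N$, $\M\cap\N$, $\E$. Then $H\in\mathcal I$, and $h\psi(H)=\psi(hH)=\psi(H)$ for every $h\in H$. The Borel set $\psi(H)$ is nonempty and $H$-invariant, so it equals $G$. This contradicts $\psi(H)\in\mathcal I$. \qed

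\end{document}
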